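\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\let\phi=\varphi
\newcommand{\dis}{\mathbin{\triangle}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Zbar}{\overline{\mathbb Z}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Rigidity and randomness in the geometry of matrices over integral domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the graph whose vertices are the direct summands, of rank and corank at
least two, of a finitely generated projective module over a commutative domain
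$A$, and whose edges are the pairs of complementary summands. For $A$ with zero
Jacobson radical and not a field, we prove a dichotomy. Either every isomorphism
of a connected component onto another such component is induced by a semilinear
mapping or a duality, or every finite set with a common neighbour satisfies the
extension axioms of the random graph. The first alternative holds for all
finitely generated domains. This determines the distant-isomorphisms of the
projective lines over $M_n(A)$, $n\ge2$, for $A=\ZZ$, for rings of integers of
number fields, and for coordinate rings of affine varieties. Over the ring of all
algebraic integers, in contrast, the projective line is the Rado graph for every
$n\ge 2$.
\end{abstract}

\section{Introduction}\label{se:intro}

The fundamental theorems of Hua and Chow recover the algebraic structure of a
matrix space or a Grassmann space over a division ring from one binary relation,
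adjacency; see \cite{Chow,Wan}. The relation of being at maximal distance serves
equally well \cite{BHcompl,HS,HH}. For the $n$-dimensional subspaces of a
$2n$-dimensional space this relation is complementarity. The proofs rest on a
common criterion. If $\triangle(X)$ denotes the set of complements of $X$, then
two distinct subspaces $X_1,X_2$ are adjacent precisely when
\begin{equation}\label{eq:old}
 \triangle(X_3)\subseteq\triangle(X_1)\cup\triangle(X_2)
 \quad\text{for some } X_3\neq X_1,X_2 .
\end{equation}
Huang and Havlicek \cite{HH} turned this into a theorem about graphs.
Complementarity preservers in infinite dimension were determined later by Plevnik
\cite{Plevnik} and, for Hilbert spaces, by Plevnik and \v{S}emrl \cite{PS}.

Over a ring, maximal distance and complementarity are different relations.
Adjacency and diameter preservers of Grassmann spaces over Bezout domains were
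described by L.-P.~Huang \cite{LPHuang}. Complementarity is the finer,
arithmetical relation: a certain determinant has to be a unit, and not merely
non-zero. It is the \emph{distant relation} on the projective line over a matrix
ring. Blunck and Havlicek \cite{BHdist} asked for a description of the bijections
between projective lines over rings that preserve the distant relation in both
directions. They answered the question for semilocal rings, by reduction to
finitely many division rings and by means of \eqref{eq:old}. We know of no earlier
answer even for $2\times2$ matrices over $\ZZ$. There is a definite obstacle: over
a domain which has zero Jacobson radical and is not a field, \eqref{eq:old} is
never satisfied (Theorem~\ref{thm:random}).

The present paper treats matrices over commutative integral domains. With such a
domain $A$ we associate a number $s(A)\in\{1,2,\dots,\infty\}$, defined in terms
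of its units. Our main result, Theorem~\ref{thm:main}, says that for
$1<s(A)<\infty$ complementarity alone determines the ring and the module, and
that all its preservers are algebraic. As in \cite{BHcompl,HH}, we first recover
adjacency, but the criterion is of another kind. We consider finite sets of
summands all of whose common complements are complementary to one further
summand. The least size of such a set is $s(A)$, and the key
Lemma~\ref{lem:key} shows that the sets of least size consist of mutually adjacent
summands. The passage from adjacency to a semilinear mapping starts from the
maximal cliques of Hua and Chow and uses rank one perturbations in the manner of
\cite{HS}. It has to be done afresh, since over a general domain not every
subspace is spanned by a summand, and adjacency is recovered only for pairs with a
common complement.

The remaining values of $s(A)$ behave quite differently. The value $1$ means that
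the radical is non-zero, in which case non-algebraic automorphisms are known to
exist \cite{BHdist}. If $s(A)=\infty$ and $A$ is not a field, then a common
complement of finitely many summands can always be chosen so as not to be
complementary to finitely many given others (Theorem~\ref{thm:random}).

In Section~\ref{se:appl} we verify the hypothesis of the main theorem for every
domain, other than a field, that is finitely generated over $\ZZ$ or over a field,
and for every polynomial ring over a domain. We then apply the theorem to
projective lines. Finally, we show that its conclusion breaks down completely for
the ring of all algebraic integers, although it holds for the integers of each
number field.

\section{The main result}\label{se:main}

Throughout, a \emph{domain} is a commutative integral domain. Let $A$ be a domain
with group of units $A^\times$ and field of fractions $K$. Let $P$ be a finitely
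generated projective $A$-module, and put $V:=K\otimes_A P$. The span in $V$ of a
submodule $X$ is written $KX$; a direct summand $X$ equals $P\cap KX$. Mappings
act on the right, and linear mappings are tacitly extended to spans. A
\emph{point} is a one-dimensional subspace.

The vertices of the graph $\Gamma(P)$ are the direct summands of $P$ whose rank
and corank are both at least $2$. Two vertices form an edge if $P=X\oplus Y$. We
then call them \emph{distant} and write $X\dis Y$. The word \emph{adjacent} is
reserved for vertices $X_1,X_2$ with
$\rank X_1=\rank X_2=\rank(X_1\cap X_2)+1$. For a non-empty set $S$ of vertices,
$\triangle(S)$ denotes the set of common neighbours of $S$. If
$\triangle(S)\ne\emptyset$, we put
\[
 \cl(S):=\triangle(\triangle(S))\supseteq S ,
\]
and we call $S$ \emph{closed} or \emph{non-closed} according as equality holds or
not. Both terms presuppose that $S$ has a common neighbour.

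Let $\Lambda\subseteq A$ be a finite set containing $0$, and let
$\mu\in A\setminus\Lambda$. We say that $\Lambda$ \emph{forces} $\mu$ if, for all
$\beta\in A$,
\begin{equation}\label{eq:force}
 1-\lambda\beta\in A^\times\text{ for all }\lambda\in\Lambda
 \quad\Longrightarrow\quad 1-\mu\beta\in A^\times .
\end{equation}
Let $s(A)$ be the least size of a set that forces some element, and put
$s(A):=\infty$ if there is no such set. We call $A$ \emph{constrained} if
\[
 1<s(A)<\infty .
\]
The first inequality says that the Jacobson radical of $A$ is zero. The second
fails for fields, as $\beta=\mu^{-1}$ shows. In particular, a constrained domain
is infinite. In $\ZZ$ the set $\{0,3\}$ forces every other element, so that
$s(\ZZ)=2$.

We shall compute in coordinates. Given an edge $X\dis Y$, put $M:=\Hom_A(X,Y)$ and
$N:=\Hom_A(Y,X)$. The neighbours of $Y$ and of $X$ are, respectively,
\[
 X_a:=\{x+xa\mid x\in X\}\quad(a\in M),\qquad
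 Y_y:=\{v+vy\mid v\in Y\}\quad(y\in N).
\]
Projecting $X_a$ to $X$ along $Y_y$ gives
\begin{equation}\label{eq:dist}
 X_a\dis Y_y\iff \det(1-ay)\in A^\times .
\end{equation}
We call $a$ the \emph{coordinate} of $X_a$ for the \emph{origin} $X$ and the
\emph{centre} $Y$, and we often identify a vertex with its coordinate. The
vertices $a,b\in M$ are adjacent precisely when $\rank(a-b)=1$. Moving the origin
to $X_c$ replaces $a$ by $a-c$. Moving the centre to $Y_y$, which is identified
with $Y$ by $v+vy\mapsto v$, replaces the coordinate $a$ of a common neighbour of
$Y$ and $Y_y$ by $\tilde a$, where
\begin{equation}\label{eq:chart}
 \tilde a=(1-ay)^{-1}a=a(1-ya)^{-1},\qquad
 \tilde b-\tilde c=(1-by)^{-1}(b-c)(1-yc)^{-1}.
\end{equation}
If $a$ or $y$ has rank at most one, then $\det(1-ay)=1-\tr(ay)$. For $u\in X$ and
a linear form $w\in Y^*$, we write $wu\in N$ for the mapping $v\mapsto(vw)u$. Then
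\begin{equation}\label{eq:test}
 \det(1-ay)=1-\beta\,uaw\qquad\text{for } y=\beta wu,\ \beta\in A .
\end{equation}

The first two lemmas provide a supply of common neighbours.

\begin{lemma}\label{lem:test}
Let $A$ be infinite, let $0\in S\subseteq M$, and let $u\in X$ and $w\in Y^*$ be
non-zero. Suppose that $uSw:=\{ucw\mid c\in S\}$ has fewer than $s(A)$ elements.
\begin{enumerate}
\item[\rm(a)] If $b\in M$ and $ubw\notin uSw$, then some $Y_{\beta wu}$ belongs to
$\triangle(S)$ and is not distant from $X_b$.
\item[\rm(b)] If $A$ is not a field, then $Y_{\beta wu}\in\triangle(S)$ for
infinitely many $\beta\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\Lambda:=uSw$ does not force $ubw$. So (a) follows from
\eqref{eq:test}.

For $0\ne\gamma\in A$, the set $\gamma\Lambda$ forces no element either. Hence
there is a $\beta_0\neq0$ such that $1-\lambda\gamma\beta_0\in A^\times$ for all
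$\lambda\in\Lambda$. Thus every non-zero ideal contains a non-zero $\beta$ with
$Y_{\beta wu}\in\triangle(S)$. If there were only finitely many such $\beta$,
their product, multiplied by a non-zero non-unit, would generate an ideal
containing none of them. This proves (b).
\end{proof}

\begin{lemma}\label{lem:linalg}
Let $A$ be infinite, let $a\in M$ have rank at least $2$, and let
$d_1,\dots,d_r\in M\setminus Ka$, where $r\ge0$. Then there are $u\in X$ and
$w\in Y^*$ with
\[
 uaw=0,\qquad ua\neq0,\qquad aw\ne0,\qquad ud_iw\neq0\quad(1\le i\le r).
\]
\end{lemma}

\begin{proof}
Suppose that $ud_i=\kappa(u)\,ua$ with $\kappa(u)\in K$ for all $u\notin\ker a$.
Comparing $u_1$, $u_2$ and $u_1+u_2$, where $u_1a$ and $u_2a$ are independent,
shows that $\kappa$ is constant. This gives $d_i\in Ka$, which was excluded. So
$ua$ and $ud_i$ are independent for all $u$ in a non-empty Zariski open subset of
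$KX$. As $K$ is infinite, we can choose $u$ in all these subsets and with
$ua\ne0$. In the space of linear forms $w$ with $uaw=0$, each of the equations
$ud_iw=0$ and $aw=0$ defines a proper subspace. Choose $w$ outside their union,
and clear denominators.
\end{proof}

\begin{lemma}\label{lem:size}
Let $A$ be infinite. In every connected component of $\Gamma(P)$, the least size
of a finite non-closed set is $s(A)$. More precisely, all smaller sets with a
common neighbour are closed, and if $\Lambda$ forces an element, then
$c+\Lambda e$ is non-closed for all $c,e\in M$ with $\rank e=1$.
\end{lemma}

\begin{proof}
Let $|S|<s(A)$. Choose the centre in $\triangle(S)$ and the origin in $S$, so that
$\cl(S)\subseteq M$. For $b\in M\setminus S$ there are $u,w$ with $u(b-c)w\ne0$
for all $c\in S$, because $A$ is infinite. By Lemma~\ref{lem:test}(a),
$b\notin\cl(S)$.

Now let $\Lambda$ force $\mu$. We may move the origin to $c$. Every common
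neighbour of $\Lambda e$ is then of the form $Y_y$, and
$\det(1-\lambda ey)=1-\lambda\tr(ey)$. So \eqref{eq:force} yields
$\mu e\in\cl(\Lambda e)$.
\end{proof}

The next lemma takes the place of the criterion \eqref{eq:old}.

\begin{lemma}\label{lem:key}
Let $A$ be constrained. Then any two distinct vertices of a non-closed set of size
$s(A)$ are adjacent.
\end{lemma}

\begin{proof}
Let $S$ be such a set, and fix a vertex in $\cl(S)\setminus S$. Assume that $S$
contains two distinct non-adjacent vertices. We take the first as origin. For any
centre $Y\in\triangle(S)$, let $a$ be the coordinate of the second, and let $b$ be
the coordinate of the fixed vertex of $\cl(S)\setminus S$. Thus $\rank a\geq2$.
Let $C(Y)$ be the set of those vertices of $S$ whose coordinate $c$ satisfies
\[
 b-c\in Ka .
\]
The set $C(Y)$ is not empty. Otherwise Lemma~\ref{lem:linalg} would give $u,w$
with $uaw=0$ and $ubw\notin uSw$. Then $|uSw|<s(A)$, and Lemma~\ref{lem:test}(a)
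would contradict $b\in\cl(S)$.

Choose $Y\in\triangle(S)$ with $|C(Y)|$ minimal. We claim that for all non-zero
$u,w$ with $|uSw|<s(A)$,
\begin{equation}\label{eq:persist}
 Y_{\beta wu}\in\triangle(S)\ \text{ and }\ C(Y_{\beta wu})=C(Y)
 \quad\text{for infinitely many }\beta\in A .
\end{equation}
Indeed, the first condition holds for infinitely many $\beta$ by
Lemma~\ref{lem:test}(b). By \eqref{eq:chart}, the new coordinates $\tilde a$ and
$\tilde b-\tilde c$ are rational functions of $\beta$ which are defined at
$\beta=0$. If they are linearly independent at $\beta=0$, they remain so for all
but finitely many $\beta$. Hence $C(Y_{\beta wu})\subseteq C(Y)$ with finitely
many exceptions, and minimality gives equality.

Next we arrange that $b\notin Ka$. Suppose that $b=\delta a$, where necessarily
$\delta\neq0,1$. By Lemma~\ref{lem:linalg}, choose $u,w$ with $uaw=0$, $ua\ne0$
and $aw\neq0$. Take $\beta\neq0$ as in \eqref{eq:persist}, and put $y:=\beta wu$.
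Since $(ay)^2=0$, we have
\[
 \tilde a=a+aya,\qquad \tilde b=\delta a+\delta^2aya .
\]
Here $aya$ has rank one and is therefore independent of $a$. So
$\tilde b\notin K\tilde a$, and we replace $Y$ by $Y_y$. This does not affect the
minimality of $|C(Y)|$.

Now fix $c\in C(Y)$. Then $c\notin Ka$. There are $u,w$ with
\begin{equation}\label{eq:uw}
 ucw=0,\qquad \alpha:=uaw\neq0,\qquad (a-b)w\neq0 .
\end{equation}
If $\rank c\ge2$, this follows by applying Lemma~\ref{lem:linalg} to $c$; in case
$a-b\in Kc$, the last condition comes from $cw\ne0$. If $\rank c=1$, choose
$u\in\ker c$ with $ua\ne0$, and then choose $w$ outside two proper subspaces.

As $0$ and $c$ are distinct elements of $S$, we have $|uSw|<s(A)$. So
\eqref{eq:persist} applies. Let $\beta\neq0$ be one of the values it provides, and
put $y:=\beta wu$. Then $\tilde b-\tilde c$ is a non-zero multiple of $\tilde a$,
and $b-c$ is a non-zero multiple of $a$. By \eqref{eq:chart},
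\[
 (1-by)(1-ay)^{-1}a(1-yc)\in Ka .
\]
Using $yay=\alpha\beta y$, we find that the left-hand side equals
\[
 a+\frac{\beta}{1-\alpha\beta}\,(a-b)wu(a-c)-\beta\,bwuc .
\]
Subtract $a$, divide by $\beta$, and compare two different values of $\beta$.
Since $\alpha\neq0$, it follows that $(a-b)wu(a-c)\in Ka$. But this mapping has
rank one, because $(a-b)w\ne0$ and $u(a-c)w=\alpha\ne0$ by \eqref{eq:uw}. This
contradicts $\rank a\ge2$.
\end{proof}

For a point $p\subset KY$ and a hyperplane $H\subset KX$ we put
\[
 M^p:=\{a\in M\mid Xa\subseteq p\},\qquad M_H:=\{a\in M\mid Ha=0\},
\]
and we call these sets \emph{tops} and \emph{stars}, respectively. Two mappings of
rank one differ by a mapping of rank at most one precisely when they have the same
image or the same kernel. Therefore the tops and stars are the maximal sets of
mutually adjacent neighbours of $Y$ that contain $X$. The tops $N^q$ and the stars
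$N_L$ are defined in the same way, for points $q\subset KX$ and hyperplanes
$L\subset KY$.

\begin{lemma}\label{lem:adj}
Let $A$ be constrained. Two distinct vertices $X_1,X_2$ with a common neighbour
are adjacent if, and only if, there is a non-empty set $Q$ of vertices such that
\begin{enumerate}
\item[\rm(i)] $\triangle(Q)\neq\emptyset$ and $X_1,X_2\in\cl(Q)$;
\item[\rm(ii)] any two distinct vertices of $Q$ lie in a non-closed set of size
$s(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be given, and choose the centre in $\triangle(Q)$ and the origin in $Q$.
By Lemma~\ref{lem:key}, $Q$ is contained in a top or a star. For any $b\in M$
outside this top or star, there are $u,w$ with $uQw=\{0\}$ and $ubw\ne0$. Since
$s(A)>1$, Lemma~\ref{lem:test}(a) gives $b\notin\cl(Q)$. So $X_1$ and $X_2$ lie in
that top or star, and they are adjacent.

Conversely, let $X_1$ and $X_2$ have coordinates $0$ and $e$, where $\rank e=1$.
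Choose a set $\Lambda$ of size $s(A)$ that forces an element, and choose
$0\ne\lambda_0\in\Lambda$. Put $Q:=A\lambda_0e$. Distinct elements
$\gamma\lambda_0e$ and $\gamma_1\lambda_0e$ of $Q$ lie in
$\gamma\lambda_0e+\Lambda(\gamma_1-\gamma)e$, which is non-closed by
Lemma~\ref{lem:size}. As the radical of $A$ is zero,
$\triangle(Q)=\{Y_y\mid\tr(ey)=0\}$. Hence $0,e\in\cl(Q)$.
\end{proof}

Now let $A'$, $K'$, $P'$, $V'$ be a second set of data. Let $\Gamma$ and $\Gamma'$
be connected components of $\Gamma(P)$ and $\Gamma(P')$. We call a mapping
$\phi:\Gamma\to\Gamma'$ \emph{standard} if the following holds, possibly after
replacing $P'$ by its dual module and each $X^\phi$ by its annihilator. There are
an isomorphism $\sigma:K\to K'$ with $A^\sigma=A'$, a $\sigma$-semilinear
bijection $g:V\to V'$, and an invertible fractional ideal $I$ of $A'$ such that
\begin{equation}\label{eq:standard}
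 Pg=IP'\qquad\text{and}\qquad K'X^\phi=(KX)g\quad\text{for all }X\in\Gamma .
\end{equation}
Any $g$ with $Pg=IP'$ transforms $\End_A(P)$ into $\End_{A'}(P')$. Since
decompositions $P=X\oplus Y$ correspond to idempotents, it induces an isomorphism
$\Gamma(P)\to\Gamma(P')$. If $I$ is principal, then $g$ can be scaled so that
$Pg=P'$.

\begin{lemma}\label{lem:semilinear}
Let $A$ and $A'$ have zero Jacobson radical. Let $\phi:\Gamma\to\Gamma'$ be an
isomorphism of graphs such that $\phi$ and $\phi^{-1}$ preserve adjacency of
vertices with a common neighbour. Then $\phi$ is standard.
\end{lemma}

\begin{proof}
We write $Z':=Z^\phi$. For an edge $X\dis Y$, the mapping $\phi$ induces
bijections $M\to M'$, $a\mapsto a'$, and $N\to N'$, $y\mapsto y'$, where $M'$ and
$N'$ belong to the edge $X'\dis Y'$. The intersection $M^p\cap M_H$ is a non-zero
$A$-module, and a non-zero element $e$ of it satisfies $\tr(ey)=0$ precisely when
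$py\subseteq H$. As the radical is zero, we obtain
\begin{equation}\label{eq:line}
 \begin{aligned}
 M^p\cap M_H\subseteq\triangle(Y_y)&\iff py\subseteq H,\\
 N^q\cap N_L\subseteq\triangle(X_a)&\iff qa\subseteq L .
 \end{aligned}
\end{equation}
The same holds in $\Gamma'$.

\emph{Step 1. We may assume that tops go to tops and stars to stars.}
Two distinct maximal sets among the $M^p$ and $M_H$ are of different kinds
precisely when they have a non-zero common element. So $a\mapsto a'$ either
preserves both kinds or interchanges them. In the first case we call the ordered
edge $(X,Y)$ \emph{direct}.

By \eqref{eq:line}, all of $M^p$ is distant from $Y_y$ precisely when $py=0$.
Hence
\begin{equation}\label{eq:inc}
 M^p\subseteq\triangle(N_L)\iff p\subseteq L,
\end{equation}
whereas $M^p\subseteq\triangle(N^q)$ never holds. It follows that $(Y,X)$ is
direct whenever $(X,Y)$ is.

Next let $y\in N$ have rank one, and choose a point $p$ with $py=0$. By
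\eqref{eq:chart}, the set of vertices $M^p$ is a top for both $(X,Y)$ and
$(X,Y_y)$. The kind of its image does not depend on the centre, because the
vertices of a top span a subspace of dimension $\rank X'+1$, while those of a star
span $V'$. Thus $(X,Y)$ is direct if, and only if, $(X,Y_y)$ is. Since
$N=Y^*\otimes_AX$ is additively generated by mappings of rank one, this extends to
all $y\in N$.

By connectedness, either all ordered edges are direct or none is. Passing to
annihilators in the dual of $P'$ interchanges tops and stars. So we may assume
that all are direct.

\emph{Step 2. The action on points.}
The rules $M^p\mapsto M'^{\,p\pi_Y}$ and $N_L\mapsto N'_{L\pi_Y}$ define a
bijection $\pi_Y$ from the points and hyperplanes of $KY$ onto those of $K'Y'$. By
\eqref{eq:inc}, it preserves incidence in both directions.

We show that $\pi_Y$ does not change if $X$ is replaced by $X_a$. Given $L$,
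choose a point $q\subset KX$ with $qa\subseteq L$, and choose
$0\neq y\in N^q\cap N_L$. By \eqref{eq:line}, $Y_y$ is a common neighbour of $X$
and $X_a$. It satisfies $KY\cap KY_y=L$. So both edges give
$L\pi_Y=K'Y'\cap K'(Y_y)'$. The action on hyperplanes determines that on points.
Thus we have a well-defined bijection $\pi_Z$ for every vertex $Z$.

Similarly, given $q$, choose a hyperplane $L\supseteq qa$ and
$0\neq y\in N^q\cap N_L$. Then $KY+KY_y=KY+q$. Computing $K'Y'+K'(Y_y)'$ from both
edges gives the following, for any two neighbours $X_1,X_2$ of $Y$ and any points
$q_i\subset KX_i$:
\begin{equation}\label{eq:persp}
 KY+q_1=KY+q_2\quad\Longrightarrow\quad
 K'Y'+q_1\pi_{X_1}=K'Y'+q_2\pi_{X_2}.
\end{equation}

Put $0\pi_Y:=0$. By \eqref{eq:line}, $qa\subseteq L$ is equivalent to
$(q\pi_X)a'\subseteq L\pi_Y$. Hence $(q\pi_X)a'=(qa)\pi_Y$. Applying this with the
origin $X_b$, and using \eqref{eq:persp}, we get
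\begin{equation}\label{eq:diff}
 (q\pi_X)(a'-b')=\bigl(q(a-b)\bigr)\pi_Y
 \quad\text{for all }a,b\in M\text{ and all points }q\subset KX .
\end{equation}

\emph{Step 3. A semilinear mapping for each vertex.}
Fix $0\ne x\in KX$ and a vector $x'$ spanning $(Kx)\pi_X$. The $A$-module $xM$
spans $KY$. By \eqref{eq:diff}, the rule $xa\mapsto x'a'$ defines an injective
mapping $t$ on $xM$ with $0t=0$ and
\[
 K'(v_1t-v_2t)=\bigl(K(v_1-v_2)\bigr)\pi_Y .
\]
If $v_1$ and $v_2$ are independent, then $(v_1+v_2)t-v_1t-v_2t$ lies in both
$(Kv_1)\pi_Y$ and $(Kv_2)\pi_Y$, so it is zero. For dependent vectors the same
conclusion follows by adding a third vector outside their span. Thus $t$ is
additive.

For $\lambda\in A$ and $v\ne0$ we have $(\lambda v)t=\lambda^\sigma(vt)$ with
$\lambda^\sigma\in K'$. Additivity on independent vectors shows that
$\lambda^\sigma$ does not depend on $v$. So $\sigma$ is an injective ring
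homomorphism. It extends to $K$, and $t$ extends to a $\sigma$-semilinear mapping
$KY\to K'Y'$ that induces $\pi_Y$. Since $\pi_Y$ preserves incidence with
hyperplanes in both directions, it maps the points of a two-dimensional subspace
onto those of a two-dimensional subspace. Therefore $K^\sigma=K'$, and $t$ is
bijective.

Any other choice of $x$ and $x'$ leads to a semilinear bijection inducing $\pi_Y$,
and hence to a scalar multiple of $t$. So for each $x\in KX$ there is a vector
$xf\in(Kx)\pi_X$ with
\[
 (xf)a'=(xa)t\qquad\text{for all }a\in M .
\]
The elements of $M'$ separate the vectors of $K'X'$. Hence $xf$ is unique, and $f$
is $\sigma$-semilinear. As $f$ induces $\pi_X$, it is bijective.

Put $g_Y:=f\oplus t:V\to V'$. For $Z=Y$, and for every neighbour $Z$ of $Y$, this
mapping takes $KZ$ onto $K'Z'$. It also induces $\pi_Z$, by \eqref{eq:persp}. In
this way we obtain a mapping $g_Y$ for every vertex $Y$.

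\emph{Step 4. If $X\dis Y$, then $g_X$ and $g_Y$ are proportional.}
The mapping $h:=g_Yg_X^{-1}$ fixes all points of $KX$ and of $KY$. So it acts on
these spaces as scalars $\kappa_1$ and $\kappa_2$. Choose $a\in M$ of rank one,
$x\in X$ with $xa\ne0$, and $y\in N$ of rank one with $xay\neq0$ and $ya=0$. Then
$X_a\dis Y_y$, and the vectors $x$ and $xay$ are independent.

The points $q_1:=K(x+xa)$ of $KX_a$ and $q_2:=K(x-xay)$ of $KX$ satisfy
$KY_y+q_1=KY_y+q_2$. Apply \eqref{eq:persp} at the vertex $Y_y$. We have
\[
 q_1\pi_{X_a}=q_1g_Y,\qquad q_2\pi_X=q_2g_X,\qquad K'(Y_y)'=(KY_y)g_X .
\]
So we obtain $KY_y+q_1h=KY_y+q_2$. Projecting to $KX$ along $KY_y$ gives
\[
 K(\kappa_1x-\kappa_2xay)=K(x-xay),
\]
whence $\kappa_1=\kappa_2$. By connectedness, one semilinear bijection $g$
satisfies $(KZ)g=K'Z'$ for all $Z\in\Gamma$.

\emph{Step 5. The rings and modules.}
Regard $M$ and $N$ as subsets of $\End_A(P)$. Conjugation by $g$ takes them onto
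$M'$ and $N'$. Non-zero finitely generated projective modules over a domain are
generators, so $M$ and $N$ generate the ring $\End_A(P)$. Thus
$g^{-1}\End_A(P)g=\End_{A'}(P')$. Comparing centres gives $A^\sigma=A'$.

After localisation at a maximal ideal of $A'$, the modules $Pg$ and $P'$ are free
lattices with the same endomorphism ring. By means of matrix units, one is seen to
be a scalar multiple of the other. Hence
$I:=\{\kappa\in K'\mid\kappa P'\subseteq Pg\}$ satisfies $IP'=Pg$, and it has the
inverse $\{\kappa\in K'\mid\kappa Pg\subseteq P'\}$.
\end{proof}

The main theorem now follows.

\begin{theorem}\label{thm:main}
Let $A$ be a constrained domain and $A'$ any domain. Let $P$ and $P'$ be finitely
generated projective modules over $A$ and $A'$, and let $\Gamma$ and $\Gamma'$ be
connected components of $\Gamma(P)$ and $\Gamma(P')$. If $\phi:\Gamma\to\Gamma'$
is a surjection with
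\begin{equation}\label{eq:iff}
 X\dis Y\iff X^\phi\dis Y^\phi\qquad\text{for all }X,Y\in\Gamma,
\end{equation}
then $\phi$ is standard. In particular, $A\cong A'$ and $\rank P=\rank P'$.
\end{theorem}

\begin{proof}
Vertices with the same image have the same neighbours. One-element sets are closed
by Lemma~\ref{lem:size}, so $\phi$ is injective. It is therefore an isomorphism of
graphs. As $\Gamma$ is infinite, so is $A'$. Lemma~\ref{lem:size} now gives
$s(A')=s(A)$, whence $A'$ is constrained too. The conditions in
Lemma~\ref{lem:adj} refer only to the graph and to this common number. So $\phi$
and $\phi^{-1}$ preserve adjacency of vertices with a common neighbour, and
Lemma~\ref{lem:semilinear} applies.
\end{proof}

The other half of the dichotomy is the case $s(A)=\infty$ of the following result.

\begin{theorem}\label{thm:random}
Let $A$ be a domain which is not a field. Let $S$ and $T$ be disjoint finite sets
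of vertices of $\Gamma(P)$ with $0<|S|<s(A)$ and $\triangle(S)\neq\emptyset$. Then
infinitely many vertices are distant from every element of $S$ and from no element
of $T$.
\end{theorem}

\begin{proof}
Choose $Y\in\triangle(S)$ with $|T\cap\triangle(Y)|$ minimal, and choose the
origin $X$ in $S$. For each $Z\in T\setminus\triangle(Y)$ there is a maximal ideal
modulo which $Z$ and $Y$ are not complementary. Maximal ideals of $A$ are
non-zero, so these finitely many ideals contain a common element $\gamma\ne0$. If
$y\in\gamma N$, then $Y_y$ and $Y$ agree modulo each of them. Hence $Y_y$ is
distant from no element of $T\setminus\triangle(Y)$.

Suppose that some $X_b$ belongs to $T$. Choose $u\in\gamma X$ and $w\in Y^*$ with
$ubw\notin uSw$. Then Lemma~\ref{lem:test}(a) contradicts the choice of $Y$. So
$T\cap\triangle(Y)=\emptyset$. The assertion now follows from
Lemma~\ref{lem:test}(b), applied to non-zero $u\in\gamma X$ and $w\in Y^*$.
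\end{proof}

Taking $S=\{X_3\}$ and $T=\{X_1,X_2\}$, we see that \eqref{eq:old} has no
solutions if $A$ has zero radical and is not a field.

\section{Applications}\label{se:appl}

\subsection{Grassmann spaces over finitely generated domains}

We first exhibit the constrained domains mentioned in the introduction. In one
case we use the theorem of Siegel and Mahler: if $U$ is a finitely generated
subgroup of the multiplicative group of a number field, then the equation
$u_1+u_2=2$ has only finitely many solutions in $U$. See \cite{EG}.

\begin{lemma}\label{lem:fg}
A domain $A$ is constrained in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $A=B[z]$ is a polynomial ring over a domain $B$;
\item[\rm(b)] $A$ is not a field, and it is a finitely generated algebra over
$\ZZ$ or over a field.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find a finite set $\Lambda\ni0$ such that $\beta=0$ is the only
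element with $1-\lambda\beta\in A^\times$ for all $\lambda\in\Lambda$. For then the
radical is zero, and $\Lambda$ forces every other element. In case (a), take
$\Lambda=\{0,z\}$.

In case (b), let $k$ be the ground field if one is given, and the prime field of
$K$ otherwise. Then $B:=kA$ is a finitely generated $k$-algebra.

Suppose first that $B$ is not a field. By Noether normalisation, $B$ is finite
over a polynomial ring $R=k[z_1,\dots,z_r]$ with $r\ge1$. After scaling, we may
assume that $z:=z_1\in A$. Let $d$ be the degree of $K$ over the field of
fractions of $R$, and put $\Lambda:=\{0,z,z^2,\dots,z^d\}$. For $0\ne\beta\in A$,
the norm
\[
 \chi(\xi):=\operatorname{Norm}(1-\xi\beta)
\]
is a polynomial in $\xi$ of degree $d$ with constant term $1$. Its coefficients
lie in $R$, because $R$ is integrally closed. If $1-z^j\beta$ is a unit, where
$j\ge1$, then $\chi(z^j)$ is a unit of $R$ which is congruent to $1$ modulo $z$.
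So $\chi(z^j)=1$. This cannot happen for all $j=1,\dots,d$, since $\chi-1$ would
then have $d+1$ roots.

Suppose now that $B$ is a field. Then it is finite over $k$. As $A$ is not a
field, $A$ must be finitely generated over $\ZZ$, and $K$ is a number field. By
Dirichlet's $S$-unit theorem, $A^\times$ is finitely generated. So there are only
finitely many $\beta$ for which both $1-\beta$ and $1+\beta$ are units. The radical
of a finitely generated domain is zero. Hence for each such $\beta\ne0$ there is a
$\lambda$ with $1-\lambda\beta\notin A^\times$. These elements $\lambda$, together
with $0$ and $\pm1$, form a set $\Lambda$ as required.
\end{proof}

Together with Theorem~\ref{thm:main}, this gives the following.

\begin{theorem}\label{thm:fg}
Let $A$ be a domain as in Lemma~\ref{lem:fg}. Then every surjection satisfying
\eqref{eq:iff}, from a connected component of $\Gamma(P)$ onto a connected
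component of a graph $\Gamma(P')$ over an arbitrary domain, is standard.
\end{theorem}

This covers all orders and rings of $S$-integers in global fields, and the
coordinate rings of all irreducible affine varieties of positive dimension. No
assumption on normality, class groups or the characteristic is needed.

\begin{example}\label{ex:Z}
Let $A$ be Euclidean, let $P=A^r$, and let $2\le m\le r/2$. The summands of ranks
$m$ and $r-m$ form one connected component. Indeed, $\GL_r(A)$ is transitive on
the decompositions $P=X\oplus Y$ with $\rank X=m$. It is generated by elementary
and diagonal matrices, each of which fixes at least one summand of the coordinate
decomposition.

For $A=\ZZ$, Theorem~\ref{thm:fg} shows that the automorphism group of this graph
is $\PGL_r(\ZZ)\rtimes\ZZ/2\ZZ$. The second factor takes each summand to its
orthogonal complement for the standard bilinear form.
\end{example}

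\subsection{Projective lines over matrix rings}

The projective line $\PP(M_n(A))$ can be identified with the set of those summands
of $A^{2n}$ which are spanned by the first $n$ rows of a matrix in $\GL_{2n}(A)$.
Under this identification its distant relation is complementarity. For $n\ge2$ it
is a union of connected components of $\Gamma(A^{2n})$. A
\emph{distant-isomorphism} is a bijection that preserves the distant relation in
both directions. So Theorem~\ref{thm:main} answers the question of \cite{BHdist}
for the rings below.

\begin{theorem}\label{thm:line}
Let $A$ be a constrained domain, let $A'$ be any domain, and let $n,n'\ge2$. A
distant-isomorphism $\PP(M_n(A))\to\PP(M_{n'}(A'))$ exists if, and only if, $n=n'$
and $A\cong A'$. The distant-isomorphisms are precisely the bijections which map
connected components onto connected components and are standard on each of them.
\end{theorem}

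If $A$ is also Euclidean, there is only one component. Every distant-isomorphism
then has one of the forms
\[
 X\mapsto X^\sigma G,\qquad X\mapsto (X^\perp)^\sigma G ,
\]
where $\sigma:A\to A'$ is a ring isomorphism and $G\in\GL_{2n}(A')$. The
restriction $n\geq2$ is necessary. As recorded in \cite[Section~4]{BHdist}, the
projective line over a polynomial ring over a field can have non-algebraic
distant-automorphisms.

\subsection{The ring of all algebraic integers}

Let $\Zbar$ be the ring of all algebraic integers. We call a polynomial over
$\Zbar$ \emph{primitive} if it is non-zero modulo every maximal ideal. By a theorem
of Dade \cite{Dade}, every primitive form over $\Zbar$ takes a unit value at some
point with coordinates in $\Zbar$. The same follows for every primitive
polynomial: homogenise it, and multiply by the new variable.

The \emph{Rado graph} is the countable graph, unique up to isomorphism, with the
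following property. For any disjoint finite sets $S$ and $T$ of vertices, some
vertex outside $S\cup T$ is joined to all of $S$ and to none of $T$. Every
isomorphism between two of its finite induced subgraphs extends to an
automorphism. See \cite{Cameron}.

\begin{theorem}\label{thm:rado}
For every $n\geq2$, the distant graph of $\PP(M_n(\Zbar))$ is the Rado graph.
\end{theorem}

\begin{proof}
We first show that $s(\Zbar)=\infty$. Let $\Lambda\ni0$ be finite, and let
$\mu\notin\Lambda$. Choose a rational prime $\ell$ modulo which all $\mu-\lambda$,
$\lambda\in\Lambda$, are invertible. Choose $\beta_0$ with
$\mu\beta_0\equiv1\pmod\ell$. The polynomial
\[
 F(z):=\prod_{\lambda\in\Lambda}\bigl(1-\lambda(\beta_0+\ell z)\bigr)
\]
is primitive. Indeed, modulo a maximal ideal containing $\ell$, its factors are the
non-zero constants $1-\lambda/\mu$. Modulo any other maximal ideal, each factor
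equals $1$ or has degree one. So $F(z)$ is a unit for some $z\in\Zbar$. For
$\beta:=\beta_0+\ell z$, all $1-\lambda\beta$ are then units, whereas $1-\mu\beta$
is divisible by $\ell$. Thus $\Lambda$ does not force $\mu$.

Next, let finitely many vertices be given as the row spaces of $n\times2n$
matrices $B_1,\dots,B_r$, each of which is part of an invertible matrix. Let $Z$
be an $n\times2n$ matrix of indeterminates. The form
\[
 \prod_{i=1}^r\det\begin{pmatrix}B_i\\ Z\end{pmatrix}
\]
is primitive, so it takes a unit value. The rows of the corresponding matrix $Z$
span a common neighbour of the given vertices. The graph is countable, and
Theorem~\ref{thm:random} now yields the defining property of the Rado graph.
\end{proof}

Thus over $\Zbar$ the distant relation determines neither $n$ nor adjacency. For
example, the non-distant pairs $(X_0,X_e)$ with $\rank e=1$ and $(X_0,X_{2\cdot1})$
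are equivalent under the automorphism group, although only the first is adjacent.
Here $1$ denotes the $n\times n$ identity matrix. So the hypothesis $s(A)<\infty$
cannot be omitted from Theorem~\ref{thm:main}, nor can it be replaced by the
assumption that $A$ is a union of an increasing sequence of constrained domains.

We do not claim that every domain with $s(A)=\infty$, other than a field, admits
non-standard automorphisms. The proof of Theorem~\ref{thm:rado} also uses
countability and the existence of common neighbours. We have not treated
non-commutative domains, nor the affine graph on $M_n(A)$ in which two matrices
are joined when their difference is invertible.

\end{document}
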